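\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\CI}{\mathcal{C}_{\rm ind}}
\newcommand{\CJ}{\mathcal{C}_{\rm joint}}
\allowdisplaybreaks

\title{Ergodic Secret Alignment Achieves Secrecy Capacity\\ Under Phase Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exact secrecy capacities of the phase-fading Gaussian multiple access wiretap channel (MAC-WT) in which the eavesdropper is as strong as the legitimate receiver. We show that the ergodic secret alignment (ESA) scheme of Bassily and Ulukus, used with general codebooks, is optimal at every signal-to-noise ratio (SNR). It achieves the secrecy capacity of one user helped by the other. It also achieves the entire two-user capacity region when each message must be individually secret. For SNRs $P_1,P_2\geq 0.77$, Gaussian codebooks are optimal and each user gets exactly
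$\frac12\log\frac{(1+2P_1)(1+2P_2)}{1+2P_1+2P_2}$.
For equal SNRs, we give a closed form at every SNR. Under joint secrecy, we determine the corner points of the capacity region for all powers, and the whole region to within $0.14$ bit per user. With equal powers, we determine the joint secrecy sum capacity up to $0$ dB and the whole region up to $-1.2$ dB. We also find the $K$-user sum capacity under individual secrecy for equal powers $P\geq1.54/K$. The main tool is a converse that superimposes two independent replicas of an arbitrary code. It shows that no code can outperform the aligned channel that ESA creates.
\end{abstract}

\section{Introduction}
The secrecy capacity of a channel with one transmitter has been understood since the work of Wyner \cite{wyner} and of Csisz\'ar and K\"orner \cite{ck}. In the Gaussian case it is a difference of two logarithms \cite{hellman}, and it is zero when the eavesdropper is as strong as the legitimate receiver. A second transmitter changes this picture. Tekin and Yener \cite{ty1,ty2} introduced the multiple access wiretap channel (MAC-WT) and showed that one user can protect the other by cooperative jamming. The case in which the second user has no message is the wiretap channel with a helper \cite{tang}. Exact results for these models are known in special regimes, such as the sum capacity with a degraded eavesdropper \cite{ty1}. In those regimes the secrecy rate stays bounded as the signal-to-noise ratio (SNR) grows.

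To make the secrecy rate grow with the SNR, the users have to align their signals. For fading channels, Bassily and Ulukus \cite{esa} introduced \emph{ergodic secret alignment} (ESA), which builds on ergodic interference alignment \cite{nazer}. Each symbol is sent twice. The two channel states are matched so that the users are orthogonal at the legitimate receiver and superimposed at the eavesdropper. This gives $1/2$ secure degrees of freedom (DoF). Reference \cite{esa} finds the best matching within this family of repetition schemes. It has no converse, and so leaves open whether other codes do better.

Later work answered this question to first order in $\log({\rm SNR})$. Xie and Ulukus \cite{xu1,xu2} showed that, for almost all gains, the secure DoF is $1/2$ with one helper and the sum secure DoF is $2/3$ with two users. Mukherjee and Ulukus \cite{mu} treated fading and multiple antennas. Generalized DoF and approximate capacity were studied in \cite{fw,cg}. The converses in this line of work discard additive constants, so they cannot show that a scheme achieves capacity. We are not aware of an earlier exact secrecy capacity for a fully connected single-antenna MAC-WT, or helper channel, with positive secure DoF.

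In this paper, we obtain such capacities. We consider phase fading, in which the coefficients have unit magnitude and independent uniform phases. The two receivers are then statistically identical, and i.i.d.\ Gaussian signaling with cooperative jamming gives rate zero. This is the secrecy counterpart of the model in which ergodic alignment is known to achieve the sum capacity of interference networks \cite{nazer,jafar}.

Our main result, Theorem~\ref{th:main}, is that ESA is exactly optimal at every SNR. This holds for the helper channel, and for the whole two-user region under individual secrecy. When both SNRs are at least $0.77$, the capacity of each user is
\begin{align}
C^*=\frac12\log\frac{(1+2P_1)(1+2P_2)}{1+2P_1+2P_2},\label{eq:headline}
\end{align}
which is the single-user rate of \cite[Theorem 2]{esa} evaluated for this model. For equal SNRs below the threshold, the same scheme is optimal when it is used in bursts.

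Under joint secrecy, which is the criterion of \cite{esa}, the same converse gives the exact corner points of the capacity region, and the whole region to within $0.14$ bit per user. It also gives the exact region at low SNR for equal powers, and the minimum energy per secret bit (Theorem~\ref{th:joint}). In addition, we find the $K$-user sum capacity under individual secrecy (Theorem~\ref{th:K}), and the exact secrecy capacity of a channel with no fading at all (Corollary~\ref{cor:static}).

The converse is the main new idea. Given an arbitrary code, we run two independent replicas of it. We rotate each signal of the second replica so that, added to the other user's signal in the first replica, it reproduces what the eavesdropper sees. Submodularity of the entropy of sums then bounds twice the secrecy rate by the secrecy rate of a single aligned channel with doubled powers. Hence the factor $1/2$ and the doubled powers in (\ref{eq:headline}), which in \cite{esa} come from repetition, are forced on every code. A Fisher information argument then identifies the best inputs for the aligned channel.

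Several ingredients come from earlier work. The two-slot and $K$-slot alignments are from \cite{esa} and its journal version. The three-slot pattern used for joint secrecy is from \cite{xu1,mu}. One step of our converse is a finite-SNR form of the secrecy penalty lemma of \cite{xu1}. Combining independent copies with submodularity is a standard device in entropic sumset theory \cite{kv,madiman,km}. The Fisher information argument uses score projection \cite{stam,blachman}, variance decomposition \cite{mb} and maximal correlation \cite{courtade1}.

\section{System Model}
There are $K$ transmitters, with $K=2$ unless stated otherwise. In each channel use, the legitimate receiver and the eavesdropper observe
\begin{align}
Y=\sum_{k=1}^K h_kX_k+N,\qquad Z=\sum_{k=1}^K g_kX_k+N'.\label{eq:model}
\end{align}
The noises are i.i.d.\ $\mathcal{CN}(0,1)$. The coefficients $h_k,g_k$ are uniform on the unit circle, and are independent across links and across time. A fixed common magnitude $|h_k|=|g_k|$ can be absorbed into the power of user $k$. All nodes learn the coefficients causally. We write $S$ for the whole sequence of coefficients. From now on, $X_k$, $Y$ and $Z$ denote blocks of length $n$.

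User $k$ has a uniform message $W_k$ and private randomness, all mutually independent. There is no shared randomness and no feedback. The power constraint is $E\|X_k\|^2\leq nP_k$, with $P_k>0$. A rate tuple is achievable if there is a sequence of codes with $n\to\infty$, with these rates in the limit and with vanishing error probability, that satisfies one of the following conditions:
\begin{align}
\text{joint secrecy:}\qquad& I(W_1,\dots,W_K;Z|S)=o(n),\\
\text{individual secrecy:}\qquad& I(W_k;Z|S)=o(n)\quad\text{for every }k.
\end{align}
The capacity regions are denoted by $\CJ$ and $\CI$, respectively. They are closed and convex, and $\CJ\subseteq\CI$. Individual secrecy is meant in the sense of \cite{ckv}. The same term is used in \cite{ty1} for a different condition, in which the eavesdropper is given the other users' signals.

If $W_2$ is constant, the two conditions coincide. The largest achievable $R_1$ is then the secrecy capacity of the wiretap channel with a helper. Logarithms are to base $2$, and $\ln$ is the natural logarithm.

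\section{Previously Known Results}
Define
\begin{align}
F(a,b)=\log\frac{(1+a)(1+b)}{1+a+b}.
\end{align}
With unit magnitudes and constant powers, the ESA rate expressions of \cite[Theorem 2]{esa} reduce to the triangle $R_1+R_2\leq\frac12F(2P_1,2P_2)$, under joint secrecy. The secure DoF region under joint secrecy is given by $2d_1+d_2\leq1$ and $d_1+2d_2\leq 1$ \cite{xu1,xu2,mu}.

We will use two standard inequalities. All random vectors below have finite second moments. The vector $N$ is always independent white noise of unit variance and of the appropriate dimension. For a random vector $X$ in $\mathbb{C}^d$, let
\begin{align}
\av{X}=I(X;X+N)=h(X+N)-h(N).
\end{align}
If $U$ is independent of $X$, then $I(X;X+U+N)=\av{X+U}-\av{U}$.

\begin{Lem}\label{lem:basic}
Let $(W,X)$, $U$ and $V$ be mutually independent. Then
\begin{align}
\av{X+U+V}+\av{U}\leq\av{X+U}+\av{U+V},\label{eq:kv}
\end{align}
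and
\begin{align}
&I(W;X+U+N)-I(W;X+U+V+N)\nonumber\\
&\hspace{3cm}\leq\av{X+U}-\av{U}-\av{X+U+V}+\av{U+V}.\label{eq:degr}
\end{align}
\end{Lem}
\begin{proof}
Let $Y_1=X+U+N$ and $Y_2=Y_1+V$. Inequality (\ref{eq:kv}), which is the submodularity of \cite{kv,madiman}, says that $I(X;Y_2)\leq I(X;Y_1)$. For (\ref{eq:degr}), write $I(W;Y_i)=I(X;Y_i)-I(X;Y_i|W)$ and use $I(X;Y_2|W)\leq I(X;Y_1|W)$.
\end{proof}

\section{Ergodic Secret Alignment with General Codebooks}\label{sec:ach}
The purpose of ESA is to create the \emph{aligned channel}
\begin{align}
\bar Y_k=V_k+N_k\quad(k=1,\dots,K),\qquad \bar Z=\sum_{k=1}^KV_k+N',\label{eq:aligned}
\end{align}
with inputs $V_k$ and independent unit noises. For independent $A$ and $B$ in $\mathbb{C}^d$, define
\begin{align}
Q(A,B)=\av{A}+\av{B}-\av{A+B}=I(A;A+N)-I(A;A+B+N).
\end{align}
This is the secrecy rate of the input $A$ on the aligned channel when $B$ acts as jamming. It is nonnegative and symmetric, and adding constants to $A$ and $B$ does not change it. Let
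\begin{align}
\Phi(a,b)=\sup\left\{\tfrac1d\,Q(A,B):\ d\geq1,\ E\|A\|^2\leq da,\ E\|B\|^2\leq db\right\}.
\end{align}
We evaluate $\Phi$ in Section~\ref{sec:phi}. Until then, we need only the following properties.

\begin{Lem}\label{lem:phi}
The function $\Phi$ is symmetric, nondecreasing, continuous and concave. It satisfies $F(a,b)\leq\Phi(a,b)\leq\log(1+\min(a,b))$, and
\begin{align}
\Phi(ca,cb)\leq\Phi(a,b)+\log c\qquad(c\geq1).\label{eq:scale}
\end{align}
\end{Lem}
\begin{proof}
Symmetry and monotonicity are clear. Gaussian inputs give the lower bound, and $Q\leq\min(\av A,\av B)$ gives the upper bound. Since $h(A+\sqrt cN)\geq h(A+N)$, we have $I(A;A+\sqrt cN)\geq I(A;A+N)-d\log c$. Also, $I(A;A+B+\sqrt cN)\leq I(A;A+B+N)$. Hence $Q(A/\sqrt c,B/\sqrt c)\geq Q(A,B)-d\log c$, which proves (\ref{eq:scale}).

Monotonicity and (\ref{eq:scale}) give continuity for $a,b>0$, and the upper bound gives it on the axes. Concatenating independent pairs $(A,B)$ adds their dimensions, their energies and their values of $Q$. This gives concavity for rational weights, and continuity gives it for all weights.
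\end{proof}

We now describe the alignment. User $k$ pre-multiplies its signal by $h_k^{-1}$. The receiver then has unit gains, and the eavesdropper has gains $\theta_k=g_k/h_k$. Fix an integer $m\geq K$ and let $\omega=e^{2\pi i/m}$. Consider a group of $m$ time instants, indexed by $j=0,\dots,m-1$, at which $\theta_k=\vartheta_k\omega^{(k-1)j}$ for some unit-magnitude constants $\vartheta_k$. Given a vector $u_k\in\mathbb{C}^m$, user $k$ sends
\begin{align}
h_k^{-1}\,\vartheta_k^{-1}\,m^{-1/2}\sum_{l=0}^{m-1}u_{k,l}\,\omega^{jl}\label{eq:precode}
\end{align}
at instant $j$. The energy used is $\|u_k\|^2$. After a unitary discrete Fourier transform, the two outputs are
\begin{align}
y_l=\sum_{k}\vartheta_k^{-1}u_{k,l}+N_l,\qquad z_l=\sum_k u_{k,\,l-k+1}+N'_l,\label{eq:cyclic}
\end{align}
with indices taken modulo $m$. Appendix~\ref{app:group} shows that almost all time instants can be grouped in this way, causally, with arbitrarily small loss.

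For ESA, take $m=K$, set $u_{k,1-k}=V_k$, and set all other entries to zero. The receiver gets each $V_k$ in its own coordinate, up to a known phase. The eavesdropper gets $\sum_kV_k$ in $z_0$ and only noise elsewhere. This is the aligned channel (\ref{eq:aligned}). For $K=2$ it is the pairing of \cite{esa}.

For the three-slot scheme, take $K=2$ and $m=3$, and set
\begin{align}
u_1=(U_1,V_1,0),\qquad u_2=(U_2,0,V_2).\label{eq:three}
\end{align}
The receiver gets $V_1$ in $y_1$ and $V_2$ in $y_2$. The eavesdropper gets $V_1+U_2$ in $z_1$, $U_1+V_2$ in $z_0$, and only noise in $z_2$.

\begin{Theo}\label{th:ach}
Let
\begin{align}
C^*=\tfrac12\,\Phi(2P_1,2P_2),\qquad R^\circ=\tfrac13\,\Phi\left(\tfrac32P_1,\tfrac32P_2\right).
\end{align}
Then $(C^*,C^*)\in\CI$, and the pairs $(C^*,0)$, $(0,C^*)$ and $(R^\circ,R^\circ)$ belong to $\CJ$.
\end{Theo}
\begin{proof}
By Lemma~\ref{lem:code} in Appendix~\ref{app:code}, inputs $V_1,V_2$ in $\mathbb{C}^d$ give each user the rate $Q(V_1,V_2)/d$ per use of the aligned channel, under individual secrecy. In ESA, one such use takes two time instants, so user $k$ may spend energy $2P_k$ on it. Lemma~\ref{lem:group} in Appendix~\ref{app:group} and the continuity of $\Phi$ then give $(C^*,C^*)\in\CI$. If one of the messages is treated as private randomness, the same code achieves $(C^*,0)$ or $(0,C^*)$ under joint secrecy.

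In (\ref{eq:three}), use two independent codes of this last kind. In the first, $V_1$ carries $W_1$ and $U_2$ jams. In the second, $V_2$ carries $W_2$ and $U_1$ jams. User $k$ gives energy $3P_k/2$ per group to each code. The two codes reach the eavesdropper in different coordinates and are independent, so the joint leakage is the sum of the two leakages. Each message has rate $R^\circ$.
\end{proof}

\section{The Replica Converse}\label{sec:conv}
In this section, we show that no code does better than ESA. The proof uses only that the coefficients have unit magnitude. It therefore holds for any distribution of the phases, even if the transmitters know all of them in advance.

\begin{Theo}\label{th:conv}
Every pair in $\CI$ satisfies $R_1\leq C^*$ and $R_2\leq C^*$. Every pair in $\CJ$ satisfies
\begin{align}
2R_1+R_2\leq 2C^*,\qquad R_1+2R_2\leq2C^*,\qquad R_1+R_2\leq\Phi(P_1,P_2).\label{eq:outer}
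\end{align}
\end{Theo}
\begin{proof}
Fix a code and a state sequence $S=s$. Until the last step, all quantities are conditioned on $S=s$. The pairs $(W_1,X_1)$ and $(W_2,X_2)$ are independent. Let $H_k$ and $G_k$ be the diagonal unitary matrices formed by the coefficients, and let $p_k(s)=E[\|X_k\|^2\,|\,S=s]/n$.

Let $(W_1',X_1')$ and $(W_2',X_2')$ be independent replicas of $(W_1,X_1)$ and $(W_2,X_2)$, for the same $s$. Define four independent vectors
\begin{align}
A=H_1X_1,\qquad B=H_1G_1^{-1}G_2X_2',\qquad C=H_2X_2,\qquad D=H_2G_2^{-1}G_1X_1'.
\end{align}
Then $Y=A+C+N$. Since white noise is invariant under unitary maps, we have the following equalities in distribution:
\begin{align}
(W_1,\ A+B+N)&\sim(W_1,\ H_1G_1^{-1}Z),\label{eq:law1}\\
(W_1',W_2,\ D+C+N)&\sim(W_1,W_2,\ H_2G_2^{-1}Z).\label{eq:law2}
\end{align}

\emph{Step 1: a bound that uses $B$.} By data processing and (\ref{eq:law1}), we have $I(W_1;A+B+C+N)\leq I(W_1;Z)$. Hence (\ref{eq:degr}), with $(X,U,V)=(A,C,B)$, gives
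\begin{align}
I(W_1;Y)-I(W_1;Z)\leq\av{A+C}-\av C-\av{A+B+C}+\av{B+C}.\label{eq:step1}
\end{align}

\emph{Step 2: a bound that uses $D$.} Write $\av{X|W}=I(X;X+N|W)$, so that $\av X=I(W;X+N)+\av{X|W}$. Given $(W_1',W_2)$, the vectors $D$ and $C$ are independent. Thus (\ref{eq:kv}) with $U=0$ gives $\av{D+C|W_1',W_2}\leq\av{D|W_1'}+\av{C|W_2}$. It follows that
\begin{align}
Q(D,C)\geq I(W_1';D+N)+I(W_2;C+N)-I(W_1',W_2;D+C+N).
\end{align}
The vector $D$ is a unitary image of a replica of $A$, so $I(W_1';D+N)=I(W_1;A+N)\geq I(W_1;Y)$. Also, $I(W_2;C+N)\geq I(W_2;Y)$. Using (\ref{eq:law2}), we get
\begin{align}
I(W_1;Y)+I(W_2;Y)-I(W_1,W_2;Z)\leq\av D+\av C-\av{C+D}.\label{eq:step2}
\end{align}
The same argument, with a constant in place of $W_2$, gives
\begin{align}
I(W_1;Y)-I(W_1;Z)\leq\av D+\av C-\av{C+D}.\label{eq:step2b}
\end{align}

\emph{Step 3: merging the two bounds.} Two applications of (\ref{eq:kv}) give
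\begin{align}
\av{A+B+C+D}+\av{A+C}&\leq\av{A+B+C}+\av{A+C+D},\\
\av{A+C+D}+\av D&\leq\av{A+D}+\av{C+D}.
\end{align}
Adding them and rearranging, we obtain
\begin{align}
\av{A+C}-\av{A+B+C}+\av D-\av{C+D}\leq\av{A+D}-\av{A+B+C+D}.
\end{align}
Therefore the right hand sides of (\ref{eq:step1}) and (\ref{eq:step2}) add up to at most
\begin{align}
\av{A+D}+\av{B+C}-\av{A+B+C+D}=Q(A+D,\,B+C).\label{eq:merge}
\end{align}
The vectors $A+D$ and $B+C$ are independent. After their means are removed, their energies are at most $2np_1(s)$ and $2np_2(s)$. So (\ref{eq:merge}) is at most $n\Phi(2p_1(s),2p_2(s))$.

\emph{Step 4: averaging over the states.} Since $E[p_k(S)]\leq P_k$, Lemma~\ref{lem:phi} and Jensen's inequality give
\begin{align}
2I(W_1;Y|S)-2I(W_1;Z|S)&\leq2nC^*,\\
2I(W_1;Y|S)+I(W_2;Y|S)-I(W_1;Z|S)-I(W_1,W_2;Z|S)&\leq2nC^*.
\end{align}
The first line uses (\ref{eq:step1}) and (\ref{eq:step2b}), and the second uses (\ref{eq:step1}) and (\ref{eq:step2}). By Fano's inequality, $I(W_k;Y|S)\geq nR_k-o(n)$. Hence $R_1\leq C^*$ under individual secrecy, and $2R_1+R_2\leq2C^*$ under joint secrecy. The bounds with the users exchanged follow by symmetry. Averaging (\ref{eq:step2}) alone gives $R_1+R_2\leq\Phi(P_1,P_2)$.
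\end{proof}

It is instructive to see why nothing is lost. Under ESA, $A$ and $B$ occupy one half of the signal space, and $C$ and $D$ occupy the orthogonal half. Both inequalities in Step 3 are then equalities. The vectors $A+D$ and $B+C$ fill the whole space, with powers $2P_1$ and $2P_2$.

Theorems~\ref{th:ach} and~\ref{th:conv} together give our main result.

\begin{Theo}\label{th:main}
For all $P_1,P_2>0$, the secrecy capacity of the phase-fading wiretap channel with a helper is $C^*=\frac12\Phi(2P_1,2P_2)$, and
\begin{align}
\CI=[0,C^*]\times[0,C^*].
\end{align}
Both are achieved by ergodic secret alignment.
\end{Theo}

In particular, under individual secrecy a user loses nothing when its helper starts to send a secret message of its own, at the same rate.

\section{Maximizing the Secrecy Rate of the Aligned Channel}\label{sec:phi}
It remains to evaluate $\Phi$. The entropy power inequality does not settle this, because one unit of noise is shared by the three terms of $Q$. The strong entropy power inequality of \cite{courtade2} involves the same entropies, but bounds $Q$ from below. We give a self-contained proof of the upper bound that we need. Let
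\begin{align}
\psi(x)=\frac1x\left(\ln(1+x)-\frac{x}{1+x}\right).
\end{align}
The function $x^2\psi'(x)$ tends to $0$ as $x\to0$, has derivative $x(1-x)/(1+x)^3$, and tends to $-\infty$ as $x\to\infty$. So $\psi$ is strictly increasing up to a point $x_0$, and strictly decreasing after it. Hence the equation $\psi(p)=\psi(2p)$ has a unique positive root $p^*$, and $p^*<x_0<2p^*$. Numerically,
\begin{align}
p^*\approx1.535,\qquad \lambda^*\triangleq\frac{F(p^*,p^*)}{p^*}\approx0.4293.
\end{align}

\begin{Theo}\label{th:phi}
If $\min(\psi(a),\psi(b))\geq\psi(a+b)$, and in particular if $a,b\geq p^*$, then $\Phi(a,b)=F(a,b)$. For all $a$ and $b$, we have $\Phi(a,b)\leq\lambda^*(a+b)/2$, with equality when $a=b\leq p^*$.
\end{Theo}
\begin{proof}
Suppose that $\min(\psi(a),\psi(b))\geq\psi(a+b)$. We show in Appendix~\ref{app:ext} that all independent $A,B$ in $\mathbb{C}^d$ satisfy the tangent bound
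\begin{align}
\frac{Q(A,B)}d\leq F(a,b)+F_a\left(\frac{E\|A\|^2}d-a\right)+F_b\left(\frac{E\|B\|^2}d-b\right).\label{eq:tangent}
\end{align}
Here $F_a,F_b>0$ are the partial derivatives of $F$ at $(a,b)$. This gives $\Phi(a,b)\leq F(a,b)$, and Lemma~\ref{lem:phi} gives the reverse inequality.

Now let $a,b\geq p^*$. If $a\geq x_0$, then $\psi(a)\geq\psi(a+b)$ because $\psi$ decreases beyond $x_0$. If $a<x_0$, then $\psi(a)\geq\psi(p^*)=\psi(2p^*)\geq\psi(a+b)$. The same holds for $b$, so the hypothesis is met.

Finally, direct calculation gives
\begin{align}
(F-aF_a-bF_b)\ln2=a\psi(a)+b\psi(b)-(a+b)\psi(a+b).
\end{align}
This vanishes at $a=b=p^*$, so $F_a=F_b=\lambda^*/2$ there. At that point, (\ref{eq:tangent}) reads $Q(A,B)\leq\frac{\lambda^*}2(E\|A\|^2+E\|B\|^2)$. Equality for $a=b\leq p^*$ follows from the concavity of $\Phi$ between $(0,0)$ and $(p^*,p^*)$.
\end{proof}

\begin{Cor}\label{cor:closed}
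If $P_1,P_2\geq p^*/2$, then $C^*$ is given by (\ref{eq:headline}). If $P_1=P_2=P$, then at every SNR
\begin{align}
C^*=\begin{cases}\lambda^*P,&P\leq p^*/2,\\[1mm] \dfrac12\log\dfrac{(1+2P)^2}{1+4P},&P\geq p^*/2.\end{cases}
\end{align}
\end{Cor}

Below the threshold $p^*/2\approx0.768$, the users run Gaussian ESA at power $p^*/2$ for a fraction $2P/p^*$ of the time, and are silent otherwise.

\section{Joint Secrecy}
We now turn to the secrecy criterion of \cite{esa}.

\begin{Theo}\label{th:joint}
The region $\CJ$ has the following properties.
\begin{enumerate}
\item For all $P_1,P_2$ and all $\mu\geq2$, the maxima of $\mu R_1+R_2$ and of $R_1+\mu R_2$ over $\CJ$ are both equal to $\mu C^*$. They are achieved by ESA.
\item Let $\gamma=\frac13\log\frac43<0.14$. For all $P_1,P_2$, if a nonnegative pair $(R_1,R_2)$ satisfies the outer bound (\ref{eq:outer}), then $((R_1-\gamma)^+,(R_2-\gamma)^+)\in\CJ$.
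\item If $P_1=P_2=P\leq2p^*/3\approx1.023$, the secrecy sum capacity is $\lambda^*P$.
\item If $P_1=P_2=P\leq p^*/2$, then $\CJ=\{(R_1,R_2)\geq0:R_1+R_2\leq\lambda^*P\}$, and ESA achieves the whole region.
\item The minimum of $(P_1+P_2)/(R_1+R_2)$ over all powers and all achievable pairs is $2/\lambda^*\approx4.66$, that is, $6.68$ dB.
\end{enumerate}
\end{Theo}
\begin{proof}
For part 1, we have $\mu R_1+R_2\leq\frac\mu2(2R_1+R_2)\leq\mu C^*$, and $(C^*,0)$ is achievable. The other maximum is symmetric.

For part 2, the first two bounds in (\ref{eq:outer}) define the polygon with vertices $(0,0)$, $(C^*,0)$, $(0,C^*)$ and $(\frac23C^*,\frac23C^*)$. The first three vertices are achievable. By (\ref{eq:scale}) with $c=4/3$, we have $R^\circ\geq\frac23C^*-\gamma$. Replacing the fourth vertex by $(R^\circ,R^\circ)$ in any convex combination therefore lowers each rate by at most $\gamma$.

For the remaining parts, (\ref{eq:outer}) and Theorem~\ref{th:phi} give $R_1+R_2\leq\lambda^*(P_1+P_2)/2$ for all powers. With equal powers, $2R^\circ=\lambda^*P$ when $3P/2\leq p^*$, and $C^*=\lambda^*P$ when $2P\leq p^*$. Theorem~\ref{th:ach} completes the proof.
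\end{proof}

Without secrecy, the minimum energy per bit is $-1.59$ dB. Part 5 says that joint secrecy against an equally strong eavesdropper raises it by about $8.3$ dB, and that no code can reduce this cost.

\section{More Than Two Users}
Under individual secrecy, the replica argument extends to the sum rate of any number of users.

\begin{Theo}\label{th:K}
Let $K\geq2$ and $P_\Sigma=\sum_kP_k$. Every tuple in $\CI$ satisfies $\sum_kR_k\leq\Phi(P_\Sigma,(K-1)P_\Sigma)$. If $P_k=P\geq p^*/K$ for all $k$, the sum capacity under individual secrecy is
\begin{align}
\log(1+KP)-\log\left(1+\frac{KP}{1+K(K-1)P}\right),\label{eq:Ksum}
\end{align}
and it is achieved by $K$-slot ESA with Gaussian codebooks.
\end{Theo}
\begin{proof}
Condition on $S=s$. For each ordered pair $j\neq k$, take a replica $X_j^{(k)}$ of $X_j$, with all replicas independent of each other and of the original signals. Define
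\begin{align}
A_k=H_kX_k,\qquad B_k=H_kG_k^{-1}\sum_{j\neq k}G_jX_j^{(k)},\qquad A=\sum_kA_k,\qquad B=\sum_kB_k.
\end{align}
Then $Y=A+N$, and $(W_k,A_k+B_k+N)\sim(W_k,H_kG_k^{-1}Z)$. Let $W=(W_1,\dots,W_K)$. The triples $(W_k,A_k,B_k)$ are independent. Applying the chain rule, and revealing all the other triples in the $k$th term, we get
\begin{align}
I(W;A+B+N)\leq\sum_kI(W_k;A_k+B_k+N)=\sum_kI(W_k;Z).
\end{align}
By (\ref{eq:degr}) with $U=0$, it follows that $I(W;Y)-\sum_kI(W_k;Z)\leq Q(A,B)$. After centering, $A$ has energy at most $n\sum_kp_k(s)$, and $B$ has energy at most $K-1$ times that amount. Jensen's and Fano's inequalities give the stated bound.

For equal powers with $KP\geq p^*$, Theorem~\ref{th:phi} shows that the bound equals $F(KP,K(K-1)P)$, which is (\ref{eq:Ksum}). For achievability, use ESA with $m=K$ and Gaussian inputs $V_k$ whose variance approaches $KP$ from below. By Lemmas~\ref{lem:code} and~\ref{lem:group}, each user achieves $\frac1KF(KP,K(K-1)P)$.
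\end{proof}

The first term of (\ref{eq:Ksum}) is the sum capacity without secrecy. The second term is thus the exact cost of individual secrecy, and it is less than $\log\frac K{K-1}$.

\section{Static Channels and Stronger Eavesdroppers}
Since the converse does not use the randomness of the phases, it also applies without fading. The real and imaginary parts of a symbol can then take the place of the two time instants, a device also used in \cite{hy}.

\begin{Cor}\label{cor:static}
For the static channel $Y=X_1+X_2+N$, $Z=X_1+iX_2+N'$, the secrecy capacity with a helper is $C^*$, and $\CI=[0,C^*]^2$.
\end{Cor}
\begin{proof}
The converse is Theorem~\ref{th:conv}. For achievability, send $X_1=v_1$ and $X_2=-iv_2$ with $v_1,v_2$ real. The receiver sees $v_1$ and $v_2$ separately, in the real and imaginary parts of $Y$. The eavesdropper sees only $v_1+v_2$ in noise. Two channel uses thus form one complex use of (\ref{eq:aligned}) with energies $2P_1$ and $2P_2$, and Lemma~\ref{lem:code} applies.
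\end{proof}

Next, we return to phase fading and let the eavesdropper be stronger than the receiver.

\begin{Cor}
Suppose that the eavesdropper observes $\beta(g_1X_1+g_2X_2)+N'$ for some $\beta\geq1$, and that $P_1,P_2\geq p^*/2$. Then the secrecy capacity with a helper lies between $C^*-\frac12\log(1+\frac1{2P_2})$ and $C^*$.
\end{Cor}
\begin{proof}
This eavesdropper can simulate the one in (\ref{eq:model}), so the upper bound holds. For the lower bound, use ESA with i.i.d.\ Gaussian jamming from user 2 and a Gaussian wiretap code \cite{hellman} for user 1. The proof of Lemma~\ref{lem:group} is unchanged, except that $\kappa$ is multiplied by $\beta^2$. With $a=2P_1$ and $b=2P_2$, twice the resulting rate is at least
\begin{align}
\log(1+a)-\log\left(1+\frac a{\beta^{-2}+b}\right)\geq\log(1+a)-\log\left(1+\frac ab\right)\geq F(a,b)-\log\left(1+\frac1b\right).
\end{align}
\end{proof}

So the gap vanishes as the helper's power grows, uniformly in the strength of the eavesdropper.

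\section{Numerical Results}
Table~\ref{tab} evaluates our results for $P_1=P_2=P$. The second column is the helper capacity, which is also the capacity of each user under individual secrecy. The last two columns bound the joint secrecy sum capacity. They are $2R^\circ$ and $\min(\frac43C^*,\Phi(P,P))$, respectively. They agree up to $0$ dB, and never differ by more than $2\gamma<0.28$ bit. At high SNR, $C^*=\frac12\log P+o(1)$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|cc}
$P$ (dB)&$C^*$ (exact)&joint sum, achievable&joint sum, upper bound\\\hline
$-10$&0.043&0.043&0.043\\
$0$&0.424&0.429&0.429\\
$10$&1.714&2.031&2.285\\
$20$&3.327&4.162&4.436\\
$30$&4.983&6.368&6.645
\end{tabular}
\caption{Secrecy capacities and bounds, in bits per complex channel use.}\label{tab}
\end{table}

\section{Conclusions}
We showed that ergodic secret alignment achieves secrecy capacity under phase fading. It is optimal at every SNR for the wiretap channel with a helper, and for the two-user region under individual secrecy. Under joint secrecy, it gives the corner points for all powers, and the whole region for equal low powers. The proof reduces an arbitrary code to the aligned channel by superimposing replicas of that code.

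Three questions are not settled here. First, apart from the cases in Theorem~\ref{th:joint}, we determine the joint secrecy region only to within $0.14$ bit per user. Second, when the powers are unequal and the condition of Theorem~\ref{th:phi} fails, ESA is still optimal, but we have no closed form for $\Phi$. Third, our exact results need $|h_k|=|g_k|$, so they do not give the exact capacity for the independent Rayleigh magnitudes considered in \cite{esa}.

\appendix

\section{Coding for the Aligned Channel}\label{app:code}
The following lemma is a standard binning argument; compare \cite{ty2,ckv}. We include it because the jamming signals here are codewords that must themselves be decodable.

\begin{Lem}\label{lem:code}
Let $V_1,\dots,V_K$ be independent vectors in $\mathbb{C}^d$ with $E\|V_k\|^2<dq_k$, and suppose that $Q_k=Q(V_k,\sum_{j\neq k}V_j)>0$ for all $k$. For every $\epsilon>0$ and all large $\ell$, there is a code for $\ell d$ uses of (\ref{eq:aligned}) with the following properties for every $k$. The message $W_k$ has at least $\ell(Q_k-\epsilon)$ bits, and is decoded from $\bar Y_k$ with error probability at most $\epsilon$. The leakage satisfies $I(W_k;\bar Z)\leq\ell\epsilon$, and the expected energy of user $k$ is at most $\ell dq_k$.
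\end{Lem}
\begin{proof}
Fix a small $\eta>0$. User $k$ has a codebook indexed by strings of $\lfloor\ell(\av{V_k}-\eta)\rfloor$ bits. Each codeword consists of $\ell$ independent copies of $V_k$. The first $\lfloor\ell(Q_k-\eta)\rfloor$ bits of the index are $W_k$, and the others are uniform private bits. Let $\mathcal B$ denote the random codebooks. By the channel coding theorem, the whole index can be decoded from $\bar Y_k$ with vanishing error probability, on average over $\mathcal B$.

We bound the leakage of $W_1$; the other users are handled by relabeling. Let $r_j=I(V_j;\sum_kV_k+N\,|\,V_1,\dots,V_{j-1})$. Then
\begin{align}
r_1=\av{V_1}-Q_1,\qquad r_j\leq\av{V_j},\qquad\sum_jr_j=\Big\langle\sum_kV_k\Big\rangle.
\end{align}
Let $T$ consist of the last $\lfloor\ell(r_j-2\eta)^+\rfloor$ bits of the index of each user $j$. Let $O$ consist of all the remaining bits. For large $\ell$, $O$ contains $W_1$.

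Given $O$, the bits $T$ are sent over a multiple access channel, with independent random codebooks, at rates below a successive decoding corner point. So they can be decoded from $\bar Z$ with vanishing average error probability \cite[Ch.~4]{egk}. By Fano's inequality,
\begin{align}
I(T;\bar Z|O,\mathcal B)\geq\ell\sum_jr_j-2K\eta\ell-o(\ell).
\end{align}
On the other hand, $I(O,T;\bar Z|\mathcal B)\leq h(\bar Z)-h(N')=\ell\sum_jr_j$. Hence
\begin{align}
I(W_1;\bar Z|\mathcal B)\leq I(O;\bar Z|\mathcal B)\leq2K\eta\ell+o(\ell).
\end{align}
By Markov's inequality, with probability at least $1/2$ over $\mathcal B$ the sum of the $K$ leakages is at most $4K^2\eta\ell+o(\ell)$. The error requirement holds with probability tending to one. So does the energy requirement, by the law of large numbers. Taking $\eta$ small enough, some realization of $\mathcal B$ meets all the requirements.
\end{proof}

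\section{Causal Grouping of Channel States}\label{app:group}
We match quantized states, as in \cite{nazer}, and bound the leakage caused by the quantization error.

\begin{Lem}\label{lem:group}
Fix $m\geq K\geq2$ and $\eta\in(0,1)$. For all large $n$, there are an integer $n_g\in[(1-\eta)n/m,\,n/m]$ and fixed phases $\vartheta$ for each of $n_g$ groups, with the following property. Any code for these $n_g$ uses of (\ref{eq:cyclic}) with energies at most $nP_k$ yields a causal code of length $n$ for (\ref{eq:model}) that meets the power constraints. The error probability increases by at most $\eta$, and the leakage of any set of messages increases by at most $\eta n$.
\end{Lem}
\begin{proof}
Let $M$ be a large multiple of $m$. Let $\hat\theta_k$ be the $M$th root of unity nearest to $\theta_k$, so that $|\theta_k-\hat\theta_k|\leq\pi/M$. The vector $\hat\theta$ is i.i.d.\ in time and uniform on $M^K$ values. These values split into classes of size $m$, of the form $\{(\vartheta_k\omega^{(k-1)j})_{k=1}^K:0\leq j<m\}$.

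Let $n'=\lfloor(1-\eta/2)n/M^K\rfloor$. For each class and each $\nu\leq n'$, we form one group. Its $j$th instant is the $\nu$th occurrence of the $j$th value in the class. There are $n_g=n'M^K/m$ groups. The users send (\ref{eq:precode}) at these instants, and are silent at all other times. This requires only the current coefficients and one counter for each value of $\hat\theta$, so it is causal. Each prepared symbol is sent at most once, so the power constraints hold. With probability tending to one, every value occurs at least $n'$ times. The receiver then obtains exactly the outputs $y$ of (\ref{eq:cyclic}).

Let $\Xi$ be the noiseless signal that the eavesdropper would get if all $mn_g$ instants occurred with $\theta=\hat\theta$. It is independent of $S$, and $\Xi+N'$ is a unitary image of the outputs $z$ of (\ref{eq:cyclic}). Apart from pure noise, the actual eavesdropper sees a subvector of $\Xi+\Delta+N'$. Here $\Delta$ is the error due to quantization, which we set to zero at instants that do not occur. By the Cauchy--Schwarz inequality, $E\|\Delta\|^2\leq n\kappa$, where $\kappa=K(\pi/M)^2\sum_kP_k$.

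Split the noise as $N'=N_a+N_b$, with independent parts of variances $1-\tau$ and $\tau$, where $\tau=\sqrt\kappa<1$. For any set of messages $W$,
\begin{align}
I(W;Z|S)&\leq I(W;\Xi+N_a)+I(W;\Delta+N_b\,|\,\Xi+N_a,S)\nonumber\\
&\leq I(W;\Xi+N_a)+h(\Delta+N_b)-h(N_b)\nonumber\\
&\leq I(W;\Xi+N')+n\log\frac1{1-\tau}+n\log\left(1+\frac\kappa\tau\right).
\end{align}
The last line uses the maximum entropy bound, together with $h(\Xi+N_a)\leq h(\Xi+N')$ and $h(\Xi+N'|W)-h(\Xi+N_a|W)\leq h(N')-h(N_a)$. The latter is the data processing inequality $I(\Xi;\Xi+N'|W)\leq I(\Xi;\Xi+N_a|W)$. For large $M$, the two added terms total less than $\eta n$.
\end{proof}

\section{Proof of the Tangent Bound}\label{app:ext}
We prove (\ref{eq:tangent}). Let $\sigma=a+b$, and assume that $\psi(a)\geq\psi(\sigma)$ and $\psi(b)\geq\psi(\sigma)$. Removing the means of $A$ and $B$ leaves $Q$ unchanged and does not increase the right hand side of (\ref{eq:tangent}). So we assume that both have mean zero.

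We identify $\mathbb{C}^d$ with $\mathbb{R}^\nu$, where $\nu=2d$, and multiply all vectors by $\sqrt2$, so that the noise is standard. In this appendix, information is measured in nats, and $|f|^2$ stands for $E\|f\|^2$. Let $(\Gamma_t)$ be a standard Brownian motion in $\mathbb{R}^\nu$, independent of $A$ and $B$.

\subsection{Reduction to Relative Entropy}
For a zero-mean vector $X$ independent of $\Gamma$, and for $p,t>0$, let $\delta_{X,p}(t)$ be the relative entropy of $X+\Gamma_t$ with respect to $\mathcal N(0,(t+p)\mathbf I)$. That is,
\begin{align}
\delta_{X,p}(t)=-h(X+\Gamma_t)+\frac\nu2\ln\big(2\pi(t+p)\big)+\frac{|X|^2+\nu t}{2(t+p)}.\label{eq:delta}
\end{align}
We have $|A+B|^2=|A|^2+|B|^2$. In nats, $F_a=\frac1{1+a}-\frac1{1+\sigma}$ and $F_b=\frac1{1+b}-\frac1{1+\sigma}$. Substituting (\ref{eq:delta}) therefore shows that (\ref{eq:tangent}) is equivalent to
\begin{align}
\delta_{A+B,\sigma}(1)\leq\delta_{A,a}(1)+\delta_{B,b}(1).\label{eq:goal}
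\end{align}

Let $\rho_{X,t}$ be the score of $X+\Gamma_t$, that is, the gradient of its log-density, evaluated at $X+\Gamma_t$. Then $\rho_{X,t}=-E[\Gamma_t|X+\Gamma_t]/t$. In particular, $E\rho_{X,t}=0$ and $E[\rho_{X,t}\cdot(X+\Gamma_t)]=-\nu$. Define
\begin{align}
f_{X,p,t}=(t+p)\rho_{X,t}+X+\Gamma_t,\qquad e_{X,p}(t)=|f_{X,p,t}|^2.
\end{align}
De Bruijn's identity \cite{stam} states that $\frac{d}{dt}h(X+\Gamma_t)=\frac12|\rho_{X,t}|^2$. Differentiating (\ref{eq:delta}) then gives $\delta_{X,p}'(t)=-e_{X,p}(t)/(2(t+p)^2)$. Also, $\delta_{X,p}(t)\to0$ as $t\to\infty$, since it is nonnegative and $h(X+\Gamma_t)\geq h(\Gamma_t)$. Hence
\begin{align}
2\,\delta_{X,p}(1)=\int_1^\infty\frac{e_{X,p}(t)}{(t+p)^2}\,dt.\label{eq:int}
\end{align}

\subsection{A Fisher Information Inequality with Shared Noise}
\begin{Lem}\label{lem:fisher}
If $at/\sigma\leq r\leq t$ and $bt/\sigma\leq s\leq t$, then
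\begin{align}
e_{A+B,\sigma}(t)\leq\frac{\sigma r}{at}\,e_{A,a}(r)+\frac{\sigma s}{bt}\,e_{B,b}(s).
\end{align}
\end{Lem}
\begin{proof}
Let $U=A+B+\Gamma_t$, $\rho=\rho_{A+B,t}$, $f=f_{A,a,r}$ and $g=f_{B,b,s}$. The vector $U$ is the sum of $A+\Gamma_r$ and an independent vector. So $E[\rho_{A,r}|U]=\rho$, by the projection property of scores \cite{stam,blachman}. Also, $E[\Gamma_r|U]=\frac rtE[\Gamma_t|U]=-r\rho$. Therefore $E[f|U]=a\rho+E[A|U]$, and likewise $E[g|U]=b\rho+E[B|U]$. Since $E[A+B|U]=U+t\rho$, we obtain
\begin{align}
f_{A+B,\sigma,t}=E[f+g\,|\,U].\label{eq:proj}
\end{align}

Write $f=f_0+f_1$, where $f_0=E[f|\Gamma]$ is the conditional expectation given the whole Brownian path. Then $f_0$ is a zero-mean function of $\Gamma_r$, and $|f|^2=|f_0|^2+|f_1|^2$. Decompose $g=g_0+g_1$ in the same way. Let a star denote conditional expectation given $(A,B,\Gamma_t)$.

The vectors $f_0^*$ and $g_0^*$ are functions of $\Gamma_t$. The vector $f_1^*$ is a function of $(A,\Gamma_t)$, and $g_1^*$ is a function of $(B,\Gamma_t)$. Given $\Gamma_t$, these last two are independent and have mean zero. Hence $f_1^*$, $g_1^*$ and $f_0^*+g_0^*$ are mutually orthogonal. Since $U$ is a function of $(A,B,\Gamma_t)$, (\ref{eq:proj}) gives
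\begin{align}
e_{A+B,\sigma}(t)\leq|f_1^*|^2+|g_1^*|^2+|f_0^*+g_0^*|^2\leq|f_1|^2+|g_1|^2+\frac\sigma a|f_0^*|^2+\frac\sigma b|g_0^*|^2.
\end{align}
The second inequality uses the Cauchy--Schwarz inequality with weights $a/\sigma$ and $b/\sigma$.

The maximal correlation between the Gaussian vectors $\Gamma_r$ and $\Gamma_t$ is $\sqrt{r/t}$, as the Hermite expansion shows. Thus $|f_0^*|^2\leq\frac rt|f_0|^2$, and likewise $|g_0^*|^2\leq\frac st|g_0|^2$. The lemma follows, because $\frac{\sigma r}{at}\geq1$ and $\frac{\sigma s}{bt}\geq1$.
\end{proof}

\subsection{Matching the Noise Levels}
We now choose $r$ and $s$ as functions of $t$. For $p>0$, the function
\begin{align}
T_p(t)=\int_t^\infty\frac{p\,du}{u(u+p)^2}=\frac{\psi(p/t)}t
\end{align}
is a smooth decreasing bijection of $(0,\infty)$. Define $\tilde r(t)$ by $T_a(\tilde r(t))=T_\sigma(t)$, and let $r(t)=\min(t,\tilde r(t))$. Then $r$ is increasing and locally Lipschitz, and it tends to infinity. It has three further properties.

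First, $r(1)=1$. Indeed, $T_a(1)=\psi(a)\geq\psi(\sigma)=T_\sigma(1)$, so $\tilde r(1)\geq1$.

Second, $at/\sigma\leq r(t)\leq t$. Indeed, $T_a(at/\sigma)=\frac\sigma aT_\sigma(t)\geq T_\sigma(t)$, so $\tilde r(t)\geq at/\sigma$.

Third, for almost every $t$,
\begin{align}
\frac{\sigma}{t(t+\sigma)^2}\leq\frac{a\,r'(t)}{r(t)\,(r(t)+a)^2}.\label{eq:speed}
\end{align}
Where $r=\tilde r$, this holds with equality almost everywhere, by differentiating the definition of $\tilde r$. Where $r(t)=t<\tilde r(t)$, we have $r'(t)=1$ and $T_a(t)>T_\sigma(t)$. Now $a/(u+a)^2\leq\sigma/(u+\sigma)^2$ if and only if $u\geq\sqrt{a\sigma}$. So $T_a(t)>T_\sigma(t)$ forces $t<\sqrt{a\sigma}$, and then (\ref{eq:speed}) holds.

Define $s(t)$ in the same way, with $b$ in place of $a$. Lemma~\ref{lem:fisher} and (\ref{eq:speed}) give, for almost every $t\geq1$,
\begin{align}
\frac{e_{A+B,\sigma}(t)}{(t+\sigma)^2}\leq\frac{e_{A,a}(r(t))}{(r(t)+a)^2}\,r'(t)+\frac{e_{B,b}(s(t))}{(s(t)+b)^2}\,s'(t).
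\end{align}
Both $r$ and $s$ map $[1,\infty)$ onto itself. Integrating over $t\geq1$ and using (\ref{eq:int}) gives (\ref{eq:goal}). This proves (\ref{eq:tangent}).\hfill$\square$

\end{document}
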